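\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[Large degenerate advection: a short proof]
{A Short Proof of the Large Degenerate Advection Limit for the Principal
Eigenvalue and its Eigenfunction of a Linear Second Order Elliptic Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\it Abstract:}
We consider the principal eigenvalue of
\[
-\varphi''-2sm'(x)\varphi'+c(x)\varphi=\lambda\varphi,\qquad 0<x<1,
\]
under Dirichlet, Neumann or Robin boundary conditions. Peng and Zhou found its
limit as $s\to\infty$ for every piecewise monotone $m$, which may be constant on
infinitely many intervals. We give a short, self-contained proof of their theorem.
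The lower bound, which is the hard part, is deduced from one application of the
Cauchy--Schwarz inequality, and all shapes of $m$ and all boundary conditions are
treated together. The same inequality gives the periodic case and the limiting
profile of the eigenfunction in closed form.

\section{Introduction}

This note deals with the eigenvalue problem
\begin{equation}\label{p}
\left\{\begin{array}{l}
-\varphi''-2sm'(x)\varphi'+c(x)\varphi=\lambda\varphi,\qquad 0<x<1,\\[3pt]
-\hbar_1\varphi'(0)+\ell_1\varphi(0)=\hbar_2\varphi'(1)+\ell_2\varphi(1)=0,
\end{array}\right.
\end{equation}
where $m\in C^1([0,1])$, $c\in C([0,1])$, $s>0$, and the constants
$\hbar_i,\ell_i\ge0$ are not both zero $(i=1,2)$. Its smallest eigenvalue
$\lambda_1(s)$, the principal eigenvalue, is simple and has an eigenfunction
$\varphi(s,\cdot)$ that is positive in $(0,1)$. The behavior of $\lambda_1(s)$ for large $s$
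matters in reaction-diffusion models with strong transport \cite{BHN,CL}.
Our aim is a simple proof of the theorem of Peng and Zhou \cite{PZ} that
describes it. We review the earlier work first and give the statements afterwards.

\subsection{Existing studies}
Large drift under Dirichlet conditions was studied in \cite{DEF,Fr}, and
divergence-free drift in \cite{BHN}. For gradient drift, Chen and Lou \cite{CL}
introduced the function
\begin{equation}\label{w}
w(s,x)=e^{sm(x)}\varphi(s,x),\qquad\text{normalized by }\int_0^1w^2(s,x)\,dx=1,
\end{equation}
and examined the weak limits $\mu$ of the probability measures $w^2(s,x)\,dx$.
In one dimension their result is the following.

\begin{theo}[\cite{CL}]
Let $\ell_1=\ell_2=0$, and let $m\in C^2([0,1])$ satisfy $|m'|+|m''|>0$ on $[0,1]$.
Then $\lambda_1(s)$ tends, as $s\to\infty$, to the least value taken by $c$ at the
local maximum points of $m$.
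\end{theo}

Peng and Zhou \cite{PZ} allowed all the boundary conditions in \eqref{p} and
replaced non-degeneracy by the assumption
\begin{equation}\label{a}
\begin{array}{c}
\text{$m$ is not constant, and $m'$ changes sign only finitely often;}\\
\text{that is, $m$ is monotone on each piece of a partition $0=t_0<\dots<t_n=1$.}
\end{array}
\end{equation}
Under \eqref{a} the set $\{m'=0\}$ may contain infinitely many intervals and
Cantor sets of positive measure, and the main difficulty is to locate $\mu$.
In \cite{PZ} this is done with two lemmas from \cite{CL}, a comparison argument on
$\{m'\ne0\}$, Sard's lemma, a countable rearrangement of the graph of $w$,
and a further analysis of $\{m'=0\}$. The lower bound is then written out for two
model shapes of $m$ under Neumann conditions, and the other cases are treated by analogy.

Later work has extended the theory. Peng and Zhang \cite{PZh} admit Robin
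coefficients of either sign and higher dimensions, combining the analysis of $\mu$
with a trace inequality. Liu, Lou, Peng and Zhou \cite{LLPZ} treat time-periodic
operators by constructing super- and subsolutions. Bai, Xu, Zhang and Zhou
\cite{BXZZ} show that the limit need not exist when $m$ oscillates infinitely often.
Cano-Casanova, L\'opez-G\'omez and Molina-Meyer \cite{CLM} give an elementary
proof, under Neumann conditions, when $m\in C^1$ has a single local maximum and
finitely many critical points, and $c$ changes monotonicity at most once.

\subsection{Our main results}
We assume \eqref{a} throughout, and set $\beta_i=\ell_i/\hbar_i\in[0,\infty]$.
We agree that $\infty\cdot0=0$, so that a term $\infty\cdot u^2(x)$ in a quadratic
form imposes the condition $u(x)=0$.

Fix $x\in[0,1]$ and one side of $x$ within $[0,1]$. By \eqref{a}, on a
small open interval adjacent to $x$ on that side, either $m>m(x)$, or $m<m(x)$, or
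$m\equiv m(x)$. We say that $m$ {\it rises} from $x$ on that side in the first
case, and {\it falls} in the second. Two kinds of objects enter the limit.

\begin{itemize}
\item A {\it peak} is a point of strict local maximum of $m$, except that $0$ is
counted only if $\ell_1=0$, and $1$ only if $\ell_2=0$. Strict local maxima occur only
among the $t_i$, so the set $P$ of peaks is finite.
\item A {\it plateau} is a maximal interval $J=[a,b]$, $a<b$, on which $m$ is
constant. The plateaus are disjoint, at most countable in number, and contain no peak.
\end{itemize}

On the outer side of an end $e\in(0,1)$ of a plateau, $m$ either falls or rises.
Put $\gamma(e)=0$ if it falls and $\gamma(e)=\infty$ if it rises, and put
$\gamma(0)=\beta_1$, $\gamma(1)=\beta_2$. For a plateau $J=[a,b]$ define
\begin{gather*}
Q_J(u)=\int_J\big[(u')^2+cu^2\big]dx+\gamma(a)u^2(a)+\gamma(b)u^2(b),\\
\Lambda_J=\min\Big\{Q_J(u):\ u\in H^1(J),\ \int_Ju^2dx=1\Big\},
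\end{gather*}
and let $u_J$ be the unique nonnegative minimizer. Thus $\Lambda_J$ is the principal
eigenvalue of $-u''+cu=\lambda u$ on $J$, with the Neumann condition at an end
where $m$ falls, the Dirichlet condition at an end where $m$ rises, and the
original condition at $0$ or $1$. Finally, with $\inf\emptyset=\infty$, let
\[
\Lambda=\inf\Big(\{c(p):\ p\in P\}\cup\{\Lambda_J:\ J\text{ is a plateau}\}\Big).
\]

\begin{theo}[Peng and Zhou]\label{main}
Under \eqref{a}, $\lim_{s\to\infty}\lambda_1(s)=\Lambda$. Moreover, if $\mathcal M$
denotes the set of all points of local maximum of $m$, strict or not, then:
\begin{itemize}
\item[(i)] $\Lambda=\infty$ exactly in the following three cases:
$\ell_1,\ell_2>0$ and $\mathcal M\subset\{0,1\}$;
$\ell_1>0=\ell_2$ and $\mathcal M=\{0\}$;
$\ell_1=0<\ell_2$ and $\mathcal M=\{1\}$.
\item[(ii)] In all other cases, the infimum defining $\Lambda$ is a minimum.
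\end{itemize}
\end{theo}

\begin{re}
This is the whole of \cite[Theorem 1.2]{PZ}, with $m\in C^1$ in place of $m\in C^2$
(we use the numbering of the arXiv version of \cite{PZ}). The peaks are the points
of their set $\mathcal M_1$ that appear in their formula. Their classes
$\mathcal M_2,\dots,\mathcal M_9$ consist of the plateaus whose left and right
conditions are, in this order, ND, NN, DD, DN, RD, RN, NR, DR. Here N is Neumann,
D is Dirichlet, and R is the original condition.
\end{re}

For example, let $m$ be constant on $J=[a,b]\subset(0,1)$ and strictly increasing on
$[0,a]$ and $[b,1]$. Then $J$ is of type ND, and the limit is $\Lambda_J$ if
$\ell_2>0$ and $\min\{\Lambda_J,c(1)\}$ if $\ell_2=0$.

The next statement is \cite[Theorem 1.3]{PZ}.

\begin{theo}\label{per}
Let $m\in C^1(\bR)$ and $c\in C(\bR)$ have period $1$, and assume \eqref{a}.
If the boundary conditions in \eqref{p} are replaced by periodicity of $\varphi$,
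then the principal eigenvalue tends to $\Lambda$, where peaks and
plateaus are now taken on the circle $\bR/\mathbb Z$.
\end{theo}

The proof also yields the limit of the eigenfunction.

\begin{theo}\label{ef}
Assume \eqref{a} and $\Lambda<\infty$. Let $s_j\to\infty$ be such that
$w^2(s_j,x)\,dx$ converges weakly to a measure $\mu$ on $[0,1]$. Then $\mu$ is carried by the peaks with
$c(p)=\Lambda$ and the plateaus with $\Lambda_J=\Lambda$, and the following hold.
\begin{enumerate}
\item Let $p$ be a peak with $\mu(\{p\})>0$, and suppose that
$m(x)=m(p)-(\kappa+o(1))|x-p|^k$ as $x\to p$, with $\kappa,k>0$. Let $\bR_*$ be $\bR$,
$[0,\infty)$ or $(-\infty,0]$ according as $0<p<1$, $p=0$ or $p=1$. Then, locally uniformly
in $\bR_*$,
\[
\mu(\{p\})^{-\frac12}s_j^{-\frac1{2k}}w\big(s_j,p+s_j^{-\frac1k}y\big)\to
W(y):=\frac{e^{-\kappa|y|^k}}{N},
\]
where $N^2=\int_{\bR_*}e^{-2\kappa|y|^k}dy$.
\item On every plateau $J$, $w(s_j,\cdot)\to\mu(J)^{1/2}u_J$ in $C^2(J)$.
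\end{enumerate}
\end{theo}

\begin{re}
Theorem \ref{ef} corresponds to \cite[Theorem 1.4]{PZ}. There $k\ge2$ is the order
of the first nonzero derivative of $m$ at $p$, so that $\kappa=|m^{(k)}(p)|/k!$ and
\[
W''=\Big[\Big(\frac{m^{(k)}(p)}{(k-1)!}\Big)^2y^{2k-2}
+\frac{m^{(k)}(p)}{(k-2)!}\,y^{k-2}\Big]W .
\]
The statement in the arXiv version omits these factorials, and prints the factor
$s^{-1/(2k)}$ with the opposite exponent. The case $k=2$ goes back to \cite{CL}.
\end{re}

The function $w$, the measure $\mu$ and the test function at a peak come from
\cite{CL}. The use of $H^1$ compactness on plateaus comes from \cite{PZ}. So does
the observation, obtained there by rearrangement, that bounded energy prevents $w$ from
dropping quickly while $m$ increases. Related weighted estimates are used at the ends of a
plateau in \cite{BXZZ}. Our contribution is to keep the exponential factor in this
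observation (Lemma \ref{key}), and to show that the resulting elementary inequality
suffices. It bounds $w$ away from the peaks, makes $w$ vanish off the peaks and
plateaus, produces the Dirichlet conditions, and gives the profile at a peak.
We never need to distinguish $\{m'=0\}$ from $\{m'\neq0\}$, and no result of the cited
papers is used.

Section 2 contains the proofs of Theorems \ref{main} and \ref{per}, and
Section 3 that of Theorem \ref{ef}. We write $|E|$ for the length of an interval $E$.

\section{The principal eigenvalue: Proof of Theorems \ref{main} and \ref{per}}

\subsection{The eigenvalue problem \eqref{p}}
Multiplication by $e^{2sm}$ puts \eqref{p} in Sturm--Liouville form, so
$\lambda_1(s)$ is the minimum, over nonzero $u\in H^1(0,1)$, of the Rayleigh quotient
\begin{equation}\label{ray}
\frac{\int_0^1e^{2sm}[(u')^2+cu^2]\,dx+\beta_1e^{2sm(0)}u^2(0)+\beta_2e^{2sm(1)}u^2(1)}
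{\int_0^1e^{2sm}u^2\,dx}.
\end{equation}
The minimum is attained at $\varphi(s,\cdot)$. Adding a constant to $m$ changes neither
this quotient nor $w$. We begin with the upper bound.

\begin{lem}\label{up}
$\limsup_{s\to\infty}\lambda_1(s)\le\Lambda$.
\end{lem}

\begin{proof}
Let $J$ be a plateau, and assume $m=0$ on $J$. Extend $u_J$ to $u\in H^1(0,1)$ as
follows. Beyond an end where $m$ rises, extend it by zero. Beyond an end where $m$
falls, bring it linearly to zero within a short interval on which $m<0$, and
continue by zero. Off $J$, the integrands in \eqref{ray} vanish a.e. except where $m<0$,
and an endpoint of $[0,1]$ outside $J$ contributes no boundary term. By dominated convergence,
\eqref{ray} tends to $Q_J(u_J)=\Lambda_J$.

Let $p$ be a peak, assume $m(p)=0$, and fix $\epsilon>0$. Take $u\in C^1([0,1])$ equal
to $1$ near $p$, with support so small that $c\le c(p)+\epsilon$ on it, $m<0$ on it except at
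$p$, and it avoids $\{0,1\}\setminus\{p\}$. The boundary terms vanish, by the definition of a peak.
There is $\eta>0$ with $m\le-2\eta$ on the support of $u'$, and an interval $V$ containing
$p$, $|V|>0$, on which $u=1$ and $m\ge-\eta$. Therefore
\[
\lambda_1(s)\le c(p)+\epsilon+|V|^{-1}e^{-2s\eta}\int_0^1(u')^2dx .
\]
Let $s\to\infty$ and then $\epsilon\to0$.
\end{proof}

For the lower bound, consider any sequence $s_j\to\infty$ along which $\lambda_1(s_j)$ has
a finite limit $\lambda$. Write $\varphi_j=\varphi(s_j,\cdot)$, $w_j=e^{s_jm}\varphi_j$ as in
\eqref{w}, and $g_j=e^{s_jm}\varphi_j'$. Then \eqref{ray} gives
\begin{equation}\label{en}
\lambda_1(s_j)=\int_0^1g_j^2\,dx+\beta_1w_j^2(0)+\beta_2w_j^2(1)+\int_0^1cw_j^2\,dx .
\end{equation}
Since $c$ is bounded, there is a constant $K$ such that, for all $j$,
\begin{equation}\label{K}
\int_0^1g_j^2\,dx+\beta_1w_j^2(0)+\beta_2w_j^2(1)\le K^2 .
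\end{equation}

\begin{lem}\label{key}
If $x,y\in[0,1]$ and $m\ge m(x)$ on the closed interval joining $x$ to $y$, then
\begin{equation}\label{ineq}
\big|w_j(x)-e^{-s_j(m(y)-m(x))}w_j(y)\big|\le K|x-y|^{1/2}.
\end{equation}
In particular, $w_j(x)\le w_j(y)+K$.
\end{lem}

\begin{proof}
The left side of \eqref{ineq} equals
\[
e^{s_jm(x)}|\varphi_j(x)-\varphi_j(y)|=\Big|\int_x^ye^{-s_j(m(t)-m(x))}g_j(t)\,dt\Big|.
\]
The exponential in the integral is at most $1$. Apply the Cauchy--Schwarz inequality and \eqref{K}.
\end{proof}

\begin{lem}\label{bd}
{\rm(i)} The functions $w_j$ are uniformly bounded on each compact subset of $[0,1]\setminus P$.

{\rm(ii)} If $m$ rises from $x$ on at least one side, then $w_j(x)\to0$.
\end{lem}

\begin{proof}
(i) We first check that $w_j(x)$ is bounded for each fixed $x\notin P$. If $x$ is a
strict local maximum, it is an endpoint of $[0,1]$ whose coefficient $\beta_i$ is positive, and
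\eqref{K} applies. Otherwise $m\ge m(x)$ on an interval $Y$, $|Y|>0$, having $x$ as an end.
Since $\int_Yw_j^2\,dx\le1$, some $y_j\in Y$ satisfies $w_j(y_j)\le|Y|^{-1/2}$, and Lemma \ref{key}
gives $w_j(x)\le|Y|^{-1/2}+K$.

A compact subset of $[0,1]\setminus P$ is covered by finitely many closed intervals that avoid $P$
and on which $m$ is monotone. On such an interval Lemma \ref{key} gives $w_j\le w_j(y)+K$, where $y$
is an end at which $m$ is largest. This proves (i).

(ii) Take $y\notin P$ close to $x$ on the rising side. Then $m(y)>m(x)$ and $w_j(y)$ is
bounded, so \eqref{ineq} gives $\limsup_jw_j(x)\le K|x-y|^{1/2}$. Let $y\to x$.
\end{proof}

We can now pass to the limit in \eqref{en}. Below, $\sum_J$ runs over all plateaus and
$\sum_p$ over all peaks.

\begin{lem}\label{lim}
Along a subsequence, $w_j^2\,dx$ converges weakly to a probability measure $\mu$, and $w_j$
converges uniformly on each plateau to a function $w_*$. If we set $w_*=0$ off the plateaus, then
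\begin{gather}
\mu=w_*^2\,dx+\sum_p\mu(\{p\})\,\delta_p,\label{mu}\\
\lambda\ge\sum_JQ_J(w_*)+\sum_pc(p)\,\mu(\{p\}).\label{low}
\end{gather}
\end{lem}

\begin{proof}
On a plateau $J$ we have $w_j'=g_j$, so $w_j$ is bounded in $H^1(J)$. By a diagonal argument
we may assume that $w_j\to w_*$ weakly in $H^1(J)$ and uniformly on $J$, for every $J$,
and that $w_j^2\,dx\to\mu$ weakly.

If $x$ lies in no plateau and is not one of the finitely many strict local maxima, then $m$ rises from
$x$ on some side, and $w_j(x)\to0$ by Lemma \ref{bd}(ii). Thus $w_j\to w_*$ a.e. in $[0,1]$.
By Lemma \ref{bd}(i) and dominated convergence, $\mu=w_*^2\,dx$ on $[0,1]\setminus P$.
This is \eqref{mu}.

Hence the last term of \eqref{en} tends to $\sum_J\int_Jcw_*^2\,dx+\sum_pc(p)\mu(\{p\})$.
Weak lower semicontinuity, applied to finitely many plateaus at a time, gives
\[
\liminf_{j\to\infty}\int_0^1g_j^2\,dx\ge\sum_J\int_J(w_*')^2dx .
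\]
If $0$ lies in a plateau, then $\beta_1w_j^2(0)\to\beta_1w_*^2(0)$ (all these terms are zero if
$\beta_1=\infty$). If not, we discard this nonnegative term. The point $1$ is treated in the same way.
Finally, $\gamma(e)w_*^2(e)=0$ at each end $e\in(0,1)$ of a plateau, because either $\gamma(e)=0$, or
$m$ rises from $e$ and $w_*(e)=0$ by Lemma \ref{bd}(ii). Adding these contributions gives \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\liminf_{s\to\infty}\lambda_1(s)=\infty$, then $\Lambda=\infty$ by Lemma \ref{up}, and the limit
formula holds. Otherwise choose $s_j$ so that $\lambda$ is this lower limit, which is finite because
$\lambda_1(s)\ge\min c$. By \eqref{mu},
\[
\mu(J)=\int_Jw_*^2\,dx,\qquad\sum_J\mu(J)+\sum_p\mu(\{p\})=1 .
\]
In particular there is a plateau or a peak, so $\Lambda$ is finite. Now \eqref{low} can be written as
\begin{equation}\label{fin}
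\lambda-\Lambda\ge\sum_J\big[Q_J(w_*)-\Lambda\mu(J)\big]+\sum_p\big[c(p)-\Lambda\big]\mu(\{p\}).
\end{equation}
Every term on the right is nonnegative, since $Q_J(w_*)\ge\Lambda_J\mu(J)$. Thus $\lambda\ge\Lambda$,
and Lemma \ref{up} gives $\lambda_1(s)\to\Lambda$. It follows that every term in \eqref{fin} is zero.
So each peak or plateau of positive $\mu$-measure attains $\Lambda$, which proves (ii).

As for (i), $\Lambda=\infty$ means that there is no plateau and no peak. The interior points of a plateau
belong to $\mathcal M\cap(0,1)$, and in the absence of plateaus every local maximum is strict. Hence
$\Lambda=\infty$ if and only if every point of $\mathcal M$ is an endpoint of $[0,1]$ whose coefficient
$\ell_i$ is positive. Since $\mathcal M\ne\emptyset$, this gives the three cases listed.
\end{proof}

\subsection{The periodic problem}

\begin{proof}[Proof of Theorem \ref{per}]
The principal eigenvalue is the minimum of \eqref{ray}, without its boundary terms, over nonzero
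$u\in H^1(\bR/\mathbb Z)$. Since $m$ is not constant, each plateau is a proper arc, and $m$ rises or falls
on the outer side of each of its ends. Every strict local maximum is a peak. The proof above
therefore applies with all boundary terms deleted, intervals read as arcs, and $|x-y|$ read as the length of
the arc in question.
\end{proof}

\section{The principal eigenfunction: Proof of Theorem \ref{ef}}

By Theorem \ref{main}, $\lambda_1(s_j)\to\Lambda$. So Lemmas \ref{key}--\ref{lim} apply, with
$\lambda=\Lambda$, to every subsequence of $\{s_j\}$, and every term in \eqref{fin} is zero.
Together with \eqref{mu}, this shows that $\mu$ is carried by the peaks and plateaus that attain $\Lambda$.

\begin{proof}[Proof of Theorem \ref{ef}\,(1)]
Assume $m(p)=0$, and put $U_\delta=[p-\delta,p+\delta]\cap[0,1]$. For small $\delta$, this interval contains no
other peak, $m$ is monotone on each side of $p$ in it, and $m(x)\le-\frac\kappa2|x-p|^k$ on it.
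Lemma \ref{key} with $y=p$ gives
\begin{equation}\label{prof}
\big|w_j(x)-w_j(p)e^{s_jm(x)}\big|\le K|x-p|^{1/2},\qquad x\in U_\delta .
\end{equation}
It remains to find the size of $w_j(p)$. Set $A_j=Ns_j^{-1/(2k)}w_j(p)$.
The substitution $x=p+s_j^{-1/k}y$ and dominated convergence show that
\[
\big\|w_j(p)e^{s_jm}\big\|_{L^2(U_\delta)}=A_j(1+o(1)).
\]
Also $\|w_j\|_{L^2(U_\delta)}^2\to\mu(U_\delta)$, because by \eqref{mu} there is no atom at $p\pm\delta$.
The right side of \eqref{prof} has $L^2(U_\delta)$-norm at most $K\delta$. Hence
\[
\limsup_{j\to\infty}\big|A_j-\mu(U_\delta)^{1/2}\big|\le K\delta ,
\]
and letting $\delta\to0$ gives $A_j\to\mu(\{p\})^{1/2}$. For $y$ in a bounded subset of $\bR_*$ and $j$ large,
\eqref{prof} now reads
\[
s_j^{-\frac1{2k}}w_j\big(p+s_j^{-\frac1k}y\big)
=\frac{A_j}{N}\exp\Big(s_j\,m\big(p+s_j^{-\frac1k}y\big)\Big)+O\big(s_j^{-\frac1k}\big),
\]
and the right side converges uniformly to $\mu(\{p\})^{1/2}W(y)$.
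\end{proof}

\begin{proof}[Proof of Theorem \ref{ef}\,(2)]
Let $w_*$ be the limit given by Lemma \ref{lim} along any subsequence. If $\mu(J)=0$, then $w_*=0$ on $J$.
If $\mu(J)>0$, then $Q_J(w_*)=\Lambda\mu(J)=\Lambda_J\int_Jw_*^2\,dx$, so $\mu(J)^{-1/2}w_*$ is the
nonnegative minimizer $u_J$. In both cases $w_*=\mu(J)^{1/2}u_J$ on $J$, whatever the subsequence.
Hence the whole sequence $w_j$ converges uniformly on $J$. Since
$w_j''=(c-\lambda_1(s_j))w_j$ on $J$, the second derivatives converge uniformly as well,
and the convergence holds in $C^2(J)$.
\end{proof}

\end{document}
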